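\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\g}{\mathfrak g}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Coreduced Representations]{A Short Proof of the Kraft--Schwarz
Classification of Coreduced Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
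A representation of a complex reductive group is coreduced if its invariants
without constant term generate a radical ideal. Kraft and Schwarz classified the
coreduced representations of $\SL_2$, of $\SL_3$ and of the simple adjoint
groups, and the irreducible ones of the semisimple adjoint groups. We give a
short proof of the whole classification which needs no computer.
\end{abstract}
\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}
Throughout, $G$ is a connected complex reductive group and $V$ is a
finite-dimensional $G$-module. The invariants without constant term generate an
ideal $I\subset\OO(V)$, whose zero set $\NN=\NN(V)$ is the \emph{null cone}. The
module $V$ is called \emph{coreduced} if $I$ is radical. Trivial summands have
no effect on this property. Our purpose is to reprove the following
classification from \cite{KS}. A subscript $0$ denotes the traceless part of a
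symmetric or exterior power.

\begin{theorem}[Kraft--Schwarz]\label{main}
Assume that $V\ne0$ and $V^G=0$.
\begin{enumerate}
\item For $G=\SL_2$, the coreduced modules are $k\C^2$, $S^2\C^2$, $S^3\C^2$ and
$S^4\C^2$.
\item For $G=\SL_3$ they are, up to duality,
\[
k\C^3\oplus l(\C^3)^*,\quad S^2\C^3,\quad S^2\C^3\oplus(\C^3)^*,\quad
S^3\C^3,\quad \lie{sl}_3 .
\]
\item For $G$ simple and adjoint they are, up to automorphisms of $G$, the
adjoint module $\g$ and the following:
\[
\begin{array}{ll@{\qquad}ll}
\lie{sl}_3: & S^3\C^3 & \lie{sp}_8: & \Lambda^4_0\C^8\\
\lie{so}_n,\ n=3\text{ or }n\ge5: & S^2_0\C^n & \ty F_4: & \C^{26},\ 2\C^{26}\\
\lie{so}_{2n+1}: & k\C^{2n+1},\ k\le n & \ty G_2: & \C^7,\ 2\C^7\\
\lie{sp}_{2n},\ n\ge3: & \Lambda^2_0\C^{2n}
\end{array}
\]
For exceptional $G$, adjointness may be replaced by the assumption that zero is
a weight of $V$.
\item For $G$ semisimple, adjoint and not simple, the faithful irreducible
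coreduced modules are $(\C^{2n+1}\otimes\C^{2m+1},\SO_{2n+1}\times\SO_{2m+1})$,
$n,m\ge1$, and $(\C^3\otimes\C^7,\SO_3\times\ty G_2)$.
\end{enumerate}
\end{theorem}

The proof in \cite{KS} is the only earlier one known to us. It searches type by
type for suitable relations among weights, using LiE in the exceptional types.
The modules $3\C^{26}$ and $(\C^7\otimes\C^7,\ty G_2\times\ty G_2)$ are excluded
by machine computations in two appendices.

Two observations remove most of this work. First, certain vectors are tangent to
the scheme defined by $I$ for trivial reasons, so that one can disprove
coreducedness by differentiating a single explicit polynomial map, with no
knowledge of the invariants. Maps of degree six dispose of both $3\C^{26}$ and
$\C^7\otimes\C^7$. Second, every nonzero weight of a coreduced toral slice is a
\emph{vertex} of its weight polytope. This replaces the search for relations.

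Several ideas are taken from \cite{KS}: the passage to slices at zero weight
vectors, the criterion for tori, the use of covariants for $\SL_2$, and the count
of cubic invariants along a component of the null cone for $\SL_3$. We prove all
that we use from that paper. Besides standard representation theory we quote the
Hilbert--Mumford criterion, Luna's slice theorem, a theorem of Kostant and
Rallis, and generators for a few invariant rings; all of these are inputs in
\cite{KS} too. The results of \cite{KS} outside the classification, such as those
on cofree and strongly coreduced modules, are not treated here.

The paper is arranged as follows. After the preliminaries of \S\ref{s:prelim}, we
check in \S\ref{s:pos} that the listed modules are coreduced. The two
observations are developed in \S\ref{s:tan} and \S\ref{s:slice}. We then show
that the lists are complete: part (3) in \S\ref{s:simple}, part (4) in
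\S\ref{s:semi}, and parts (1) and (2) in \S\ref{s:sl}.

\section{Preliminaries}\label{s:prelim}
Fix a maximal torus $T$ with Weyl group $W$, and a system of positive roots. Let
$\lie u$ and $\lie u^-$ be the sums of the positive and of the negative root
spaces. Given a cocharacter $\rho$ of $T$, we call $\langle\rho,\mu\rangle$ the
\emph{level} of the weight $\mu$. Let $V[j]$ be the sum of the weight spaces
$V_\mu$ of level $j$, and put $Z_\rho=\bigoplus_{j>0}V[j]$. This space is stable
under the parabolic subgroup $P_\rho$ defined by $\rho$, so $GZ_\rho$ is closed
and irreducible. By the Hilbert--Mumford criterion, $\NN$ is the union of the
finitely many sets $GZ_\rho$ with $\rho$ dominant. In particular, if all nonzero
weights of $V$ are roots, then $\NN=GV^+$ is irreducible, where $V^+$ is the sum
of the weight spaces of the positive roots.

A \emph{covariant} is an equivariant polynomial map $\phi\colon V\to M$ between
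$G$-modules. If $\phi(0)=0$, then $\phi(\NN(V))\subset\NN(M)$.

\begin{lemma}\label{basic}
Let $V$ be coreduced.
\begin{enumerate}
\item Every submodule of $V$ is coreduced.
\item Every covariant $V\to M$ vanishing on $\NN$ has the form $\sum f_j\phi_j$,
with covariants $\phi_j\colon V\to M$ and invariants $f_j$ without constant term.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Pull back a function vanishing on the null cone of the submodule along an
equivariant projection. The result lies in $I$; now restrict it again.
(2) Write the covariant in this form with polynomial maps $\phi_j$ and apply the
Reynolds operator.
\end{proof}

We use (1) without further mention. The next criterion goes back to Kostant
\cite{Ko}.

\begin{lemma}\label{jac}
Suppose that $\OO(V)^G$ has $r$ homogeneous generators, and that each irreducible
component of $\NN$ has a point where the differentials of the invariants span a
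space of dimension $r$. Then $V$ is coreduced.
\end{lemma}
\begin{proof}
The scheme defined by $I$ is smooth of codimension $r$ at these points. It is
therefore a generically reduced complete intersection, hence reduced.
\end{proof}

Two of our modules carry a multiplication. In both, the nonzero weights are the
short roots, with multiplicity one, and $e_\mu$ denotes a nonzero vector of
weight $\mu$. We write $\sim$ for equality up to a nonzero scalar.

\begin{example}\label{G2}
The $\ty G_2$-module $\C^7$ has an invariant cross product. Call its positive
weights $\alpha,\beta,\alpha+\beta$, where $\beta$ and $\alpha-\beta$ are the
simple roots. Then $e_\alpha\times e_\beta\sim e_{\alpha+\beta}$,
$e_\beta\times e_0\sim e_\beta$ and $e_\beta\times e_{-\beta}\sim e_0$.
\end{example}

\begin{example}\label{F4}
The $\ty F_4$-module $\C^{26}$ is the traceless part of the Jordan algebra of
Hermitian $3\times3$ octonion matrices. The zero weight vectors are the traceless
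diagonal matrices $t=(t_1,t_2,t_3)$. Each $e_\mu$ lies in one of the three
off-diagonal positions, so $te_\mu=-\frac12t_ke_\mu$ for an index $k$ depending
on $\mu$. If $\mu$, $\nu$ and $\mu+\nu$ are short roots, then
$e_\mu e_\nu\sim e_{\mu+\nu}$. Indeed, $W$ is transitive on such pairs, and the
product of two different off-diagonal positions is not zero. The short roots form
a system of type $\ty D_4$, whose positive roots are generated by
\[
a=\eps_2,\quad b=\eps_3,\quad c=\eps_4,\quad
d=\tfrac12(\eps_1-\eps_2-\eps_3-\eps_4).
\]
Here $d$ is the central node, and the highest root is $a+b+c+2d$.
\end{example}

\section{Some Reduced Null Cones}\label{s:pos}
The first result is in \cite[\S9]{KS}. We prove it with a Casimir operator, as in
Kostant's argument for the quadratic equations of a highest weight orbit.

\begin{proposition}\label{vectors}
The $\SL_n$-module $k\C^n\oplus l(\C^n)^*$ is coreduced for $n\ge2$.
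\end{proposition}
\begin{proof}
Use coordinates $x_{ia}$, $y_{ja}$ with $i\le k$, $j\le l$, $a\le n$. The algebra
$\lie{gl}_n$ acts on the two sets of variables by
$D_{ab}=\sum_ix_{ia}\partial/\partial x_{ib}$ and
$D'_{ab}=-\sum_jy_{jb}\partial/\partial y_{ja}$. The image of
\[
\Omega=\sum_{a,b}D_{ab}D'_{ba}
=-\sum_{i,j}\Big(\sum_ax_{ia}y_{ja}\Big)
\sum_b\frac{\partial^2}{\partial x_{ib}\,\partial y_{jb}}
\]
lies in $I$. By Cauchy's formula,
$\OO(V)=\bigoplus M_{\lambda\mu}\otimes V(\lambda)\otimes V(\mu)$, where the
$M_{\lambda\mu}$ are distinct irreducible $(\GL_k\times\GL_l)$-modules and the
dominant weights $\lambda,\mu$ of $\lie{gl}_n$ satisfy
$\lambda_a\ge0\ge\mu_a$. On $V(\nu)\subset V(\lambda)\otimes V(\mu)$, the operator
$2\Omega$ is the Casimir eigenvalue of $\nu$ minus those of $\lambda$ and $\mu$.
So $\Omega$ acts by $(\lambda,\mu)\le0$ if $\nu=\lambda+\mu$, and by a smaller
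number otherwise. Hence only the components
$M_{\lambda\mu}\otimes V(\lambda+\mu)$ with $(\lambda,\mu)=0$ can survive
modulo $I$.

It suffices to show that no surviving component vanishes on $\NN$. If $\lambda$
and $\mu$ have $p$ and $q$ nonzero entries, then $p+q\le n$. The highest weight
vector is a product of minors from the first $p$ columns of $x$ and the last $q$
columns of $y$, including minors of sizes $p$ and $q$. Minors of size $n$ lie in
$I$, so $p,q<n$. Put $s=\max(p,1)$. Our vector is nonzero on the subspace where
$x$ is supported in the first $s$ columns and $y$ in the last $n-s$. This
subspace is contained in $\NN$, since $0<s<n$.
\end{proof}

\begin{proposition}
All modules listed in Theorem~\ref{main} are coreduced.
\end{proposition}
\begin{proof}
If $\lie k\oplus\lie p$ is the eigenspace decomposition of an involution of a
semisimple Lie algebra, then $\lie p$ is coreduced for the connected group with
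Lie algebra $\lie k$ \cite[Theorem~14]{KR}. The pairs
\begin{gather*}
(\g\oplus\g,\g),\quad(\lie{sl}_n,\lie{so}_n),\quad(\lie{sl}_{2n},\lie{sp}_{2n}),\\
(\lie e_6,\lie{sp}_8),\quad(\lie{so}_{p+q},\lie{so}_p\oplus\lie{so}_q)
\end{gather*}
give $\g$, $S^2_0\C^n$, $\Lambda^2_0\C^{2n}$, $\Lambda^4_0\C^8$ and
$\C^p\otimes\C^q$; note that $S^4\C^2=S^2_0\C^3$. In view of
Proposition~\ref{vectors}, only the following modules and their submodules
remain. We apply Lemma~\ref{jac}. The generators quoted are classical, or can be
found in \cite{S1,S2}.

(a) \emph{Cubics.} For $S^3\C^2$ the ideal $I$ is generated by the discriminant,
which is irreducible. For $S^3\C^3$ there are two generators, and $\NN$ is the
orbit closure of $y^2z-x^3$. On the cubics $y^2z-x^3-pxz^2-qz^3$ the generators
restrict to nonzero multiples of $p$ and $q$.

(b) \emph{$k\C^{2n+1}$ with $k\le n$, and $2\C^7$.} The inner products generate,
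and their differentials are independent at any linearly independent tuple. The
null cone $GV^+$ is irreducible and contains such a tuple.

(c) \emph{$S^2\C^3\oplus(\C^3)^*$.} The generators are $\det A$ and $A(\xi,\xi)$.
Their differentials at $(A,\xi)$ are independent unless $A$ has rank $\le1$ or
$A\xi=0$. These loci have codimension $3$, so they contain no component of $\NN$.

(d) \emph{$2\C^{26}$.} There are eight generators, and $\NN$ is irreducible. Up to
scalars, the gradients of the traces of
$x^2,xy,y^2,x^3,x^2y,xy^2,y^3,x^2y^2$ at $(x,y)\in V^+$ are
\begin{gather*}
(x,0),\ (y,x),\ (0,y),\ (x^2,0),\\
(2xy,x^2),\ (y^2,2xy),\ (0,y^2),\ (xy^2,yx^2).
\end{gather*}
They are independent as soon as $x,y,x^2,xy,y^2,xy^2$ are. Take $x=e_a+e_d$ and
$y=e_b+e_{c+d}$, the point used in \cite[Appendix~A]{KS}. By Example~\ref{F4},
$x^2\sim e_{a+d}$, $y^2\sim e_{b+c+d}$ and $xy^2\sim e_{a+b+c+d}$, while $xy$ is a
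nonzero combination of $e_{b+d}$ and $e_{a+c+d}$. No weight occurs twice, so the
six elements are independent. (For one copy see also \cite{Pa}.)

(e) \emph{$\C^3\otimes\C^7$.} The $\ty G_2$-invariants of three vectors are
generated by their Gram matrix $\Gamma$ and by $\omega=(x_1\times x_2,x_3)$. So
$\tr\Gamma$, $\tr\Gamma^2$, $\tr\Gamma^3$, $\omega$ generate $\OO(V)^G$, and all
components of $\NN$ have dimension $\ge17$. Let $f_+,f_0,f_-\in\C^3$ have weights
$\gamma,0,-\gamma$, with $\gamma$ positive. For generic dominant $\rho$ we have
$\dim Z_\rho=10$, and the flag variety has dimension $7$. Unless the level of
$\gamma$ lies between those of $\beta$ and $\alpha$, the space $Z_\rho$ is stable
under the simple reflection exchanging $\alpha$ and $\beta$. It is then stable
under the corresponding minimal parabolic subgroup, and $\dim GZ_\rho\le16$. Only
one $Z_\rho$ is left, so $\NN$ is irreducible. It contains
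\[
z=f_+\otimes e_{-\beta}+f_0\otimes e_\beta+f_-\otimes e_\alpha .
\]
At $z$ the gradients of the six entries of $\Gamma$ are independent and have
components in the span of $e_{-\beta},e_\beta,e_\alpha$. The gradient of $\omega$
has a component $e_{-\beta}\times e_\beta\sim e_0$. Hence $(\Gamma,\omega)$ is a
submersion at $z$. Finally $\Gamma(z)\sim f_+f_0$ is a regular nilpotent operator
on $\C^3$, so the three traces have independent differentials there.
\end{proof}

\section{The Method of Tangent Vectors}\label{s:tan}
For $z\in\NN$, let $\TT_z$ be the space of all $w\in V$ such that $df_z(w)=0$ for
every invariant $f$. This is the tangent space of the scheme defined by $I$.

\begin{lemma}\label{test}
Let $V$ be coreduced, let $\phi$ be a polynomial map vanishing on $\NN$, and let
$z\in Z_\rho$. Then $d\phi_z(w)=0$ in each of the following cases.
\begin{enumerate}
\item $V^G=0$ and $w\in V^T$.
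\item Some $g\in G$ fixes $z$ and multiplies $w$ by a scalar $\zeta\ne1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The components of $\phi$ lie in $I$, so it is enough to see that $w\in\TT_z$. Let
$f$ be a homogeneous invariant of degree $d>0$. In case (1) we have $d\ge2$, and
passing to the limit along $\rho$ gives $f(z+tw)=f(tw)=t^df(w)$. In case (2) we
have $df_z(w)=df_{gz}(gw)=\zeta\,df_z(w)$.
\end{proof}

\begin{proposition}\label{copies}
The following modules are not coreduced: $(n+1)\C^{2n+1}$ in type $\ty B_n$,
$3\C^7$ in type $\ty G_2$, $3\C^{26}$ in type $\ty F_4$, and
$2\Lambda^2_0\C^{2n}$ in type $\ty C_n$, $n\ge3$.
\end{proposition}
\begin{proof}
Each time we give a covariant $\phi$ vanishing on $V^+$, a point $z\in V^+$ and a
vector $w\in V^T$ with $d\phi_z(w)\ne0$.

$\ty B_n$. Take $\phi=x_1\wedge\dots\wedge x_{n+1}$,
$z=(e_{\eps_1},\dots,e_{\eps_n},0)$ and $w=(0,\dots,0,e_0)$.

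$\ty G_2$. Take $\phi=x\times(y\times u)$. It vanishes on $V^+$ because no sum of
three positive weights is a weight. For $z=(e_\alpha,e_\beta,0)$ and
$w=(0,0,e_0)$ we get $d\phi_z(w)\sim e_{\alpha+\beta}$.

$\ty F_4$. Take $\phi(x,y,u)=x(u(u(yx^2)))$. It vanishes on $V^+$ because the
highest root of $\ty D_4$ has height $5$. Let $z=(e_a+e_d,e_b,e_c)$ and
$w=(0,0,t)$. At $z$ we have
\[
p:=yx^2\sim e_{a+b+d},\qquad up\sim e_{a+b+c+d},\qquad x(up)\sim e_{a+b+c+2d}.
\]
So $d\phi_z(w)=x(t(up)+u(tp))=-\frac12(t_k+t_l)\,x(up)$ for certain fixed $k,l$.
This is nonzero for a suitable traceless $t$.

$\ty C_n$. View $\Lambda^2_0\C^{2n}$ as the space of traceless self-adjoint
operators on $\C^{2n}$, with symplectic basis $e_{\pm1},\dots,e_{\pm n}$. Give
$e_{\pm i}$ the degree $\pm(n-i)$. An operator whose weight is a positive short
root raises degrees, so $\phi(x,y)=x^{n-1}y^2x^{n-2}$ vanishes on $V^+$. Define
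$z=(x,y)$ by
\begin{gather*}
xe_{i+1}=e_i,\quad xe_{-i}=e_{-i-1}\quad(1\le i<n),\\
ye_{1-n}=e_n,\quad ye_{-n}=-e_{n-1},
\end{gather*}
all other basis vectors being killed. Let $w=(0,t)$, where
$te_{\pm i}=t_ie_{\pm i}$ and $\sum t_i=0$. Then
$d\phi_z(w)=x^{n-1}(yt+ty)x^{n-2}$ sends $e_{-1}$ to $(t_{n-1}+t_n)e_1$. As
$n\ge3$, this is nonzero for a suitable $t$.
\end{proof}

In a simply laced root system we regard all roots as short.

\begin{proposition}\label{adplus}
Let $G$ be simple and $M$ irreducible. Suppose that the highest weight of $M$ is
the dominant short root, or that the center acts nontrivially on $M$. Then
$\g\oplus M$ is not coreduced.
\end{proposition}
\begin{proof}
In the first case let $k$ be the height of the highest weight. In the second let
$k$ be the height of the difference between the highest and the lowest weight.
Let $(x,v)\in Z_\rho$ with $\rho$ dominant. Then $x\in\lie u$. Moreover $v\in M^+$
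in the first case, and $v$ has no lowest weight component in the second. Hence
$\phi(x,v)=x^kv$ vanishes on $\NN$. If $e\in\lie u$ is principal nilpotent, then
$\lie{sl}_2$-theory gives a vector $v$ with $e^kv\ne0$, of weight zero in the
first case and of lowest weight in the second. Apply Lemma~\ref{test} to
$z=(e,0)$ and $w=(0,v)$.
\end{proof}

For $H_i=\SO(E_i)$, the next result is obtained differently in \cite[\S8]{KS}.

\begin{proposition}\label{chain}
For $i=1,2$, let $E_i\ne0$ be an orthogonal module for a connected reductive
group $H_i$, some element of which acts as $-1$. Then the
$(H_1\times H_2)$-module $(E_1\otimes E_2)\oplus E_1$ is not coreduced.
\end{proposition}
\begin{proof}
Regard $X\in E_1\otimes E_2$ as a self-adjoint operator on $E_1\oplus E_2$ which
exchanges the summands. Consider chains of integers $n_0<\dots<n_k$ which, for
some $\rho$, are levels in $E_1,E_2,E_1,\dots$ alternately. Let $k$ be maximal,
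over all $\rho$. Then $k\ge2$, because a cocharacter of $H_1$ gives a chain
$-n<0<n$. A longest chain has $n_0\le0$, since otherwise we could put $-n_2<-n_1$
in front of it. Therefore $\phi(X,u)=X^ku$ vanishes on every $Z_\rho$.

Fix $\rho$ admitting a longest chain. Choose bases of $E_1$ and $E_2$ consisting
of $\rho$-eigenvectors, such that the Gram matrices are permutation matrices. Let
$X$ be the sum of all basis tensors of positive level. The operator $X$ sends a
basis vector to the sum of the basis vectors of higher level in the other
summand. So $X^ku\ne0$ for a basis vector $u\in E_1$ of level $n_0$. Apply
Lemma~\ref{test}(2) to $z=(X,0)$, $w=(0,u)$ and $g=(-1,-1)$.
\end{proof}

\section{Slices and Vertices}\label{s:slice}
Let $G$ be semisimple and let $v\in V^T$ be general. The orbit $Gv$ is closed
\cite{Ko}. Put $H=G_v^0$, and call the $H$-module $S=V/\g v$ the \emph{slice}. By
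$\lie{sl}_2$-theory, a root vector kills $V^T$ exactly when its root is not a
weight of $V$. These roots are therefore the roots of $H$, and $H$ fixes $V^T$.
The following result and its proof are from \cite[\S5]{KS}.

\begin{proposition}\label{slice}
If $V$ is coreduced, then so is the $H$-module $S$.
\end{proposition}
\begin{proof}
Let $F$ be the scheme defined by the functions $f-f(v)$, $f\in\OO(V)^G$. It
contains the lines $g(v+\C z)$ with $g\in G$ and $z\in Z_\rho$. So if $h$ vanishes
at all points of $F$, its leading form vanishes on $\NN$. Write this form as a
homogeneous sum $\sum f_jh_j$, with invariants $f_j$ of positive degree. Then
$h-\sum(f_j-f_j(v))h_j$ has smaller degree than $h$. By induction, $F$ is reduced.
Luna's slice theorem \cite{Lu} identifies $F$ with the bundle over $G/G_v$ whose
fiber is the scheme-theoretic null cone of $(S,G_v)$. So this null cone is
reduced. Passing from $G_v$ to $H$ can only enlarge the ideal, and does not change
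its zero set.
\end{proof}

Suppose now that all roots are weights of $V$. Then $H=T$. The set $\Sigma$ of
nonzero weights of $S$ consists of the nonzero weights of $V$, except for the
roots of multiplicity one.

\begin{proposition}\label{vertex}
If $V$ is coreduced and all roots are weights of $V$, then every element of
$\Sigma$ is a vertex of the convex hull of $\Sigma$.
\end{proposition}
\begin{proof}
By a \emph{relation} we mean a nonempty multiset of elements of $\Sigma$ with sum
zero. As observed in \cite[\S2]{KS}, a minimal relation has no repeated element.
To see this, choose one coordinate on $S$ for each weight, so that the relation
gives an invariant monomial. The product of the distinct variables of this
monomial vanishes on $\NN(S)$. By Proposition~\ref{slice} it is divisible by a
nonconstant invariant monomial, and minimality gives the claim.

Let $\kappa\in\Sigma$. Since $\sum_{w\in W}w\kappa=0$, Carath\'eodory's theorem
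expresses $-\kappa$ as a positive combination of linearly independent
$\gamma_1,\dots,\gamma_k\in\Sigma$. Clearing denominators gives a minimal
relation, so $\kappa+\gamma_1+\dots+\gamma_k=0$.

If $\kappa$ is not a vertex, then $q\kappa=\mu_1+\dots+\mu_q$ for some $q\ge1$ and
$\mu_j\in\Sigma\setminus\{\kappa\}$. Split
\[
\mu_1+\dots+\mu_q+q\gamma_1+\dots+q\gamma_k=0
\]
into minimal relations. Each of them uses one of the terms $\mu_j$, so there are
at most $q$. None uses a $\gamma_i$ twice. Hence there are exactly $q$, each of
the form $\mu_j+\gamma_1+\dots+\gamma_k=0$. Then $\mu_j=\kappa$, a contradiction.
\end{proof}

\section{Coreduced Representations of the Simple Adjoint Groups}\label{s:simple}
We prove that the list in Theorem~\ref{main}(3) is complete. Let $G$ be simple and
adjoint, and let $V$ be coreduced with $V^G=0$. We use Bourbaki's notation for
weights. Recall that the dominant weights of an irreducible module are all those
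below its highest weight in the dominance order. In particular, the short roots
are weights of every nontrivial irreducible $G$-module, and so are the long roots,
except in the modules
\begin{equation}\label{small}
\begin{gathered}
(\C^{2n+1},\ty B_n),\ n\ge2,\qquad(\Lambda_0^{2i}\C^{2n},\ty C_n),\ n\ge3,\\
(\C^{26},\ty F_4),\qquad(\C^7,\ty G_2).
\end{gathered}
\end{equation}

\smallskip\noindent
{\bf Case 1:} \emph{All irreducible summands of $V$ occur in \eqref{small}.}
Proposition~\ref{copies} settles this case, unless $V$ has a summand
$\Lambda^{2i}_0\C^{2n}$ with $i\ge2$. Then $H$ is covered by $(\SL_2)^n$, and $V$
is a sum of $H$-modules $\bigotimes_{j\in K}\C^2_j$, each occurring as often as
the weight $\sum_{j\in K}\eps_j$. Those with $|K|=2$ occur once in $\g v$, and no
others do. So $S$ contains $E_1\otimes E_2$, where $E_1=\C_1^2\otimes\C_2^2$ and
$E_2=\C^2_3\otimes\C^2_4$. By Proposition~\ref{chain} it does not contain $E_1$.
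Thus $\eps_1+\eps_2$ has multiplicity one, and $V$ is irreducible. In
$\Lambda^{2i}_0\C^{2n}$ this multiplicity is $\binom{n-2}{i-1}-\binom{n-2}{i-2}$,
the number of standard tableaux of shape $(n-1-i,i-1)$. So this shape is $(1,1)$,
and $V=\Lambda^4_0\C^8$.

\smallskip\noindent
{\bf Case 2:} \emph{All roots are weights, and $V$ is reducible.}
Then $\Sigma$ contains the short roots. They lie in the convex hull of every
nonzero $W$-orbit in the root lattice, so by Proposition~\ref{vertex} the set
$\Sigma$ contains nothing else. Hence one summand of $V$ is $\g$, and the highest
weight of any other is the dominant short root. This contradicts
Proposition~\ref{adplus}.

\smallskip\noindent
{\bf Case 3:} \emph{All roots are weights, and $V\ne\g$ is irreducible.}
The highest weight $\lambda$ is not a root, so Proposition~\ref{vertex} gives
$\Sigma=W\lambda$. In other words:
\begin{equation}\label{star}
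\begin{gathered}
\text{every nonzero weight outside $W\lambda$ is a root,}\\
\text{and all roots have multiplicity one.}
\end{gathered}
\end{equation}
We will use the fact that an extremal weight vector generates an irreducible
module under any subalgebra attached to a closed root subsystem.

Let $G$ be simply laced, with roots of square length $2$. As $\lambda$ is not
minuscule, $(\lambda,\alpha)\ge2$ for some root $\alpha$. The nonzero weight
$\beta=\lambda-\alpha$ is shorter than $\lambda$, hence is a root, and
$(\alpha,\beta)\ge0$.

Suppose that $(\alpha,\beta)>0$, so that $|\lambda|^2\ge6$. No root $\gamma$ has
$(\lambda,\gamma)=2$, because $\lambda-\gamma$ would be a weight of square length
$|\lambda|^2-2$. But if $\alpha$ and $\beta$ do not span the root system, they
lie in a subsystem $\ty A_2$ (for $\alpha=\beta$) or $\ty A_3$ (for
$\alpha\ne\beta$), and this subsystem contains such a $\gamma$. So $V$ is
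$S^4\C^2=S^2_0\C^3$, or $S^3\C^3$ or its dual.

Suppose that $(\alpha,\beta)=0$. Let $\lie s$ be the simple subalgebra whose roots
form the component of $\alpha^\perp$ containing $\beta$. Then $V_\lambda$
generates the adjoint $\lie s$-module, whose zero weight space lies in
$V_\alpha$. So $\lie s$ has rank one. In types
$\ty A_n,\ty D_n,\ty E_6,\ty E_7,\ty E_8$ the system $\alpha^\perp$ is
$\ty A_{n-2}$, $\ty A_1\times\ty D_{n-2}$, $\ty A_5$, $\ty D_6$, $\ty E_7$. Hence
$G$ has type $\ty D_n$, $n\ge3$, and $V=S^2_0\C^{2n}$ up to an automorphism.

In the other types we use that, by \eqref{star}, a dominant weight below
$\lambda$ which is neither zero nor a root must equal $\lambda$.
\begin{itemize}
\item $\ty B_n$, $n\ge2$. This gives $\lambda=2\eps_1$ or
$\eps_1+\eps_2+\eps_3$. The first module is $S^2_0\C^{2n+1}$. The second is
$\Lambda^3\C^{2n+1}$, $n\ge3$, where $\eps_1$ has multiplicity $n-1$.
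\item $\ty C_n$, $n\ge3$. Here $\lambda=2\eps_1+\eps_2+\eps_3$. A vector of weight
$2\eps_1+\eps_2-\eps_3$ generates a $\lie{gl}_3$-module in which $\eps_1+\eps_2$
has multiplicity $2$.
\item $\ty F_4$. Here $\lambda=\omega_3$, which is conjugate to
$\eps_1+\eps_2+\eps_3$. So $V$ contains the $\ty B_4$-module $\Lambda^3\C^9$, where
$\eps_1$ has multiplicity $3$.
\item $\ty G_2$. Here $\lambda=2\omega_1$, and the short roots have multiplicity
$2$ in $S^2_0\C^7$.
\end{itemize}
Only $S^2_0\C^{2n+1}$ satisfies \eqref{star}. This finishes the adjoint case.

Finally, let $G$ be exceptional but not adjoint, hence of type $\ty E_6$ or
$\ty E_7$, and let $V^T\ne0$. The summands on which the center acts trivially add
up to $\g$, by what we have proved. Proposition~\ref{adplus} shows that there are
no others. \qed

\section{Irreducible Representations of the Semisimple Adjoint Groups}
\label{s:semi}
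The factors of type $\ty G_2$ require a preparation. Let $U$ denote the orthogonal
$\SL_3$-module $\C^3\oplus(\C^3)^*$.

\begin{proposition}\label{sl3block}
The modules $(U\otimes U,\SL_3\times\SL_3)$ and
$(U\otimes\C^{2p},\SL_3\times\SO_{2p})$, $p\ge2$, are not coreduced.
\end{proposition}
\begin{proof}
Let $g\in\SL_3$ act on pairs of $3\times3$ matrices by
$(C,A)\mapsto(gCg^{-1},gAg^t)$. The covariant
\[
\psi(C,A)=C^2A-(C^2A)^t\in\Lambda^2\C^3
\]
vanishes on the null cone. Indeed, if $(C,A)\in Z_\rho$ with $\rho$ dominant, then
$C$ is strictly upper triangular and $A_{32}=A_{33}=0$. So $C^2A$ is a multiple of
the matrix unit $E_{11}$.

Three of the four summands of $U\otimes U$ form the space of triples of matrices
with the action
\[
(g,h)(P,Q,R)=(gPh^t,\ (g^t)^{-1}Qh^{-1},\ gRh^{-1}).
\]
The map $\phi=\psi(PQ^t,RP^t)$ vanishes on its null cone. The point
$z=(E_{11}+E_{22},E_{21}+E_{32},0)$ has level $1$ for
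$\rho=((2,0,-2),(-1,1,0))$. If $\zeta$ is a primitive cube root of unity, then
$(\zeta,\zeta^{-1})$ fixes $z$ and multiplies $w=(0,0,E_{32})$ by $\zeta^2$. Since
$d\phi_z(w)=E_{12}-E_{21}$, Lemma~\ref{test}(2) gives the first assertion.

The second module consists of pairs $(P,Q)$ of $3\times2p$ matrices. The covariant
$\phi=\psi(PQ^t,PP^t)$ has bidegree $(4,2)$ and vanishes on $\NN$. Suppose that
$\phi=\sum f_j\phi_j$ as in Lemma~\ref{basic}, with bihomogeneous terms. The
centers of $\SL_3$ and $\SO_{2p}$ force $f_j$ to have bidegree $(1,1)$ or $(2,2)$.
There is no covariant of bidegree $(2,0)$ with values in $\Lambda^2\C^3$, because
$\C^{2p}$ has no invariant skew form. So $\phi$ is divisible by $\tr PQ^t$, which
spans the invariants of bidegree $(1,1)$. This is false at $P=(1\ \ 0)$,
$Q=(C^t\ \ 0)$ with $C=E_{12}+E_{23}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(4)]
Let $G=G_1\times\dots\times G_r$, with $r\ge2$ simple factors, and let
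$V=V_1\otimes\dots\otimes V_r$ be coreduced, each $V_i$ being irreducible and
nontrivial. The proof of Proposition~\ref{slice} applies to any zero weight
vector. We take $v=v_1\otimes\dots\otimes v_r$, with $v_i\in V_i^T$ general. Then
$H=\prod H_i$, where $H_i=(G_i)_{v_i}^0$. Decompose the $H_i$-module $V_i$ as
$V_i^T\oplus V_i'$. We have
$\g v\subset\bigoplus_iv_1\otimes\dots\otimes V_i'\otimes\dots\otimes v_r$. So the
coreduced module $S=V/\g v$ contains the direct sum of the following modules:
\begin{itemize}
\item $\bigotimes_{i\in K}V_i'$, for every set $K$ of at least two indices;
\item $V_i'$, for every $i$ such that $\dim V_j^T\ge2$ for some $j\ne i$.
\end{itemize}

Each $V_i'$ contains an orthogonal $H_i$-module $U_i$, as follows. If all roots of
$G_i$ are weights of $V_i$, take two lines of opposite weights, on which $H_i$
acts as $\SO_2$. For the four families in \eqref{small} take, in order,
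\[
(\C^{2n},\SO_{2n}),\quad(\C^2_1\otimes\C^2_2,\SO_4),\quad(\C^8,\SO_8),\quad
(U,\SL_3).
\]

We first show that \emph{if all roots of $G_1$ are weights of $V_1$, then
$V_1=(\C^3,\SO_3)$.} Otherwise $V_1$ has weights $\gamma_0,\gamma_1,\gamma_2$ with
sum zero, which are either roots spanning a plane or, in rank one,
$-2\alpha,\alpha,\alpha$. Consider the sum of the modules
$\C_{\gamma_i}\otimes U_2\subset S$, with vector variables $x_0,x_1,x_2$. In rank
one we take just two summands and put $x_1=x_2$. The quartic
$f=(x_0,x_0)(x_1,x_2)$ vanishes on the null cone, because $(x_0,x_0)(x_1,x_2)^2$
is invariant. The torus $H_1$ forces the degree of every invariant to be divisible
by $3$. So $f=\sum f_jh_j$ with cubic invariants $f_j$ and linear forms $h_j$.
Averaging over $H_2$ gives $f=0$, which is absurd.

Thus every $V_i$ is $(\C^3,\SO_3)$ or occurs in \eqref{small}. If one factor is
$(\C^7,\ty G_2)$, then all the others are $(\C^3,\SO_3)$, by
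Proposition~\ref{sl3block}. In particular, for all $i$ with at most one exception,
an element of $H_i$ acts as $-1$ on $U_i$. If $r\ge3$, we may assume this for
$i=1,3$, and Proposition~\ref{chain} with $E_1=U_1\otimes U_2$ and $E_2=U_3$ gives
a contradiction. So $r=2$.

If neither factor is $(\C^7,\ty G_2)$, Proposition~\ref{chain} applied to $U_1$
and $U_2$, in both orders, shows that $\dim V_1^T=\dim V_2^T=1$. The zero weight
has multiplicity $2$ in $\C^{26}$, and $\binom ni-\binom n{i-1}\ge2$ in
$\Lambda^{2i}_0\C^{2n}$, $n\ge3$. So both factors are standard modules of odd
orthogonal groups.
\end{proof}

\section{Coreduced Representations of $\SL_2$ and $\SL_3$}\label{s:sl}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Put $R_n=S^n\C^2$ and let $V$ be coreduced. By part (3) we may assume that $V$ has
a summand $R_n$ with $n$ odd. A homogeneous covariant $V\to R_1$ of degree $>1$
vanishes on $\NN$, as one sees by comparing levels. By Lemma~\ref{basic}, every
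covariant from a submodule of $V$ to $R_1$ is therefore a combination of linear
ones, with invariant coefficients.

For odd $n\ge5$, a general point of $R_n$ has a closed orbit and a trivial
stabilizer. Equivariant maps from this orbit to $R_1$ extend to $R_n$, so $R_n$
cannot occur in $V$. The Clebsch--Gordan maps $R_3\otimes R_2\to R_1$ and
$R_3\otimes R_4\to R_1$, together with the Hessian $R_3\to R_2$, exclude
$R_3\oplus R_n$ for $n=2,3,4$. Finally $R_1\oplus R_n$ is excluded for $n\ge2$,
because the gradient of a binary form at $v\in R_1^*\simeq R_1$ is in general not
a multiple of $v$. So $V$ is $R_3$ or $kR_1$.
\end{proof}

For $\SL_3$ we need one component of the null cone. The following criterion is a
variant of the Bruhat argument in \cite[\S10]{KS}.

\begin{lemma}\label{comp}
Let $m$ be the least positive level of $V$ for $\rho$, and let $L$ be the
centralizer of $\rho$ in $G$. Assume that $Z_\tau\subset Z_\rho$ for every
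cocharacter $\tau$ of $T$ such that $L(V[m]\cap Z_\tau)$ is dense in $V[m]$. Then
$GZ_\rho$ is a component of $\NN$. If moreover $V$ is coreduced, then
$\TT_z=\g z+Z_\rho$ for general $z\in Z_\rho$.
\end{lemma}
\begin{proof}
Let $GZ_\tau$ be a component containing $Z_\rho$. From
$G=\bigcup_{w\in W}P_\rho wP_\tau$ we get
$Z_\rho=\bigcup_wP_\rho(Z_\rho\cap Z_{w\tau})$. One of these sets is dense, and so
is its projection $L(V[m]\cap Z_{w\tau})$ to $V[m]$. Hence
$Z_{w\tau}\subset Z_\rho$ and $GZ_\tau=GZ_\rho$. The last assertion follows from
the generic smoothness of $G\times Z_\rho\to GZ_\rho$.
\end{proof}

From now on $G=\SL_3$. For $\rho=(1,1,-2)$ we have $L\simeq\GL_2$. Since
$V[m]\cap Z_\tau$ is stable under a Borel subgroup of $L$, the density condition
then forces it to have codimension $\le1$ in $V[m]$.

\begin{proposition}\label{irr}
Let $V$ be irreducible and coreduced, with the center acting nontrivially. Then
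$V$ or $V^*$ is $\C^3$ or $S^2\C^3$.
\end{proposition}
\begin{proof}
Let $c$ be the largest weight multiplicity of $V$, which is attained at the
minuscule weights. Multiplicities in $V\otimes V$ are bounded by weight
multiplicities of $V$, so the space of invariant trilinear forms has dimension
$\le c$. Let $c_3\le c$ be the dimension of the space of cubic invariants.

Suppose that $\rho$ satisfies the assumption of Lemma~\ref{comp}. Let $E$ be a sum
of weight spaces with levels in $(-5m,0]$. For $z\in Z_\rho$ and an invariant $f$
of degree $\ge6$, a comparison of levels gives $df_z(E)=0$. All invariants have
degree divisible by $3$, and $E\cap Z_\rho=0$. So for general $z\in Z_\rho$,
\begin{equation}\label{count}
\dim E-c_3\ \le\ \dim\big(E\cap(\g z+Z_\rho)\big)\ \le\ \dim G/P_\rho .
\end{equation}

We write weights as triples $(i,j,k)$ modulo $(1,1,1)$. After dualizing, the
highest weight is $r\omega_1+s\omega_2$ with $r-s\equiv1\bmod3$. Then
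$3\omega_1+2\omega_2=(5,2,0)$ is a weight unless $2r+s<8$ or $r+2s<7$. Up to
duality, the exceptions are $\C^3$, $S^2\C^3$, and the modules of highest weight
$(n,0,0)$ or $(n-1,1,0)$ with $n=4,5$.

\smallskip\noindent
{\bf Case 1:} \emph{$(5,2,0)$ is a weight.}
Take $\rho=(1,1,-2)$, so that $m=1$. Describe a weight by the pair $(\ell;h)$,
where $\ell$ is its level and $h=i-j$. The weights of level $1$ are the $(1;h)$
with $h$ odd and $|h|\le a$, for some odd $a$. We have $a\ge5$ because $(5,0,2)$
is a weight. A weight of negative level pairs negatively with one of the roots
$(3;\pm1)$, and adding that root gives a weight. Hence every weight $(1-3p;h)$
with $p\ge1$ satisfies
\[
|h|\le a+p\le(a-2)(3p-1).
\]
Its negative thus lies in the cone spanned by $(1;\pm(a-2))$. If $V[1]\cap Z_\tau$
has codimension $\le1$, then $\tau$ is positive on all weights of level $1$, except
perhaps at one end of the string. So $\tau$ is positive on $(1;\pm(a-2))$, and
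$Z_\tau\subset Z_\rho$. Lemma~\ref{comp} applies.

The space $E=V[-2]$ has the minuscule weight $(-2;0)$. It also has the weights
$(-2;\pm2)$ and $(-2;\pm4)$, since $(4,0,3)$ is a weight. So $\dim E\ge c+4$,
contrary to \eqref{count}.

\smallskip\noindent
{\bf Case 2:} \emph{The highest weight is $(n,0,0)$ or $(n-1,1,0)$, with $n=4,5$.}
The weights are triples of nonnegative integers with sum $n$. Take
$\rho=(5,-1,-4)$. Then $L=T$ and $m=6-n$, and $V[m]$ has the weights $(2,n-4,2)$
and $(1,n-1,0)$. A cocharacter $\tau$ which is positive on both is a positive
multiple of $(1+t,-1,-t)$ with $t>n-2$. The value of the latter on $(i,j,k)$ is
$(i-j)+t(i-k)$. It is positive if $i>k$, negative if $i<k$, and independent of $t$
if $i=k$. So $Z_\tau=Z_\rho$, and Lemma~\ref{comp} applies.

Let $n=4$, and let $E$ be the sum of the weight spaces of
\[
(1,2,1),\quad(1,1,2),\quad(0,4,0),\quad(1,0,3),\quad(0,3,1),
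\]
whose levels lie between $-7$ and $-1$. For the two modules, $(\dim E,c)$ is
$(5,1)$ and $(6,2)$. As $\dim G/P_\rho=3$, this contradicts \eqref{count}.

Let $n=5$, and let $E=V_{(1,3,1)}$. It has level $-2$, and its dimension is $c$
(namely $1$ or $2$). We have $c_3<c$, because there is an invariant trilinear form
which is not symmetric. On $S^5\C^3$ it is given on the powers $v_i^5$ by
$\det(v_1,v_2,v_3)^5$. The other module is spanned by the tensors
$v^3\otimes\xi\in S^3\C^3\otimes(\C^3)^*$ with $\xi(v)=0$, and we take
\[
\det(v_1,v_2,v_3)^2\,\xi_1(v_2)\,\xi_2(v_3)\,\xi_3(v_1).
\]
On the other hand, the three negative root vectors send a general
$z\in V_{(2,1,2)}$ to nonzero vectors of weights $(1,2,2)$, $(2,0,3)$, $(1,1,3)$.
So the map $\lie u^-\to V/(Z_\rho+E)$, $x\mapsto xz$, is injective for this $z$,
hence for general $z\in Z_\rho$. Then $E\cap(\g z+Z_\rho)=0$, contrary to
\eqref{count}.
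\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Part (3) and Proposition~\ref{irr} settle the irreducible case, so let $V$ be
coreduced and reducible. It has no summand $\lie{sl}_3$, by part (3) and
Proposition~\ref{adplus}. If it had a summand $S^3\C^3$, then $\Sigma$ would
contain $3\eps_1,3\eps_2,3\eps_3$, and also one of $\eps_1$, $-\eps_1$,
$\eps_1-\eps_2$. These three lie in the triangle spanned by the $3\eps_i$,
contrary to Proposition~\ref{vertex}. By duality it remains to exclude four
modules.

(a) $2S^2\C^3$. Take $\rho=(1,1,-2)$, so that $m=2$. If $V[2]\cap Z_\tau$ has
codimension $\le1$, it is all of $V[2]$, since the multiplicities are even. Then
$\tau$ is positive on $\eps_1$ and $\eps_2$, so $Z_\tau=Z_\rho$. By
Lemma~\ref{comp}, $\dim\TT_z/Z_\rho\le2$ for general $z\in Z_\rho$. But a
comparison of levels shows that $\TT_z$ contains the four-dimensional space
$V[-1]$.

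In the next two cases all weights are multiples of the $\eps_i$, so that
$\NN=GZ_{(1,1,-2)}\cup GZ_{(2,-1,-1)}$. We treat the elements of $S^2\C^3$ and of
its dual as symmetric matrices, and use Lemma~\ref{basic}(2).

(b) $S^2\C^3\oplus\C^3$. On the two spaces $Z_\rho$, the covariant $\adj(A)v$ takes
values of level $\ge4$ in $(\C^3)^*$, so it vanishes. But there is no nonconstant
invariant of bidegree at most $(2,1)$.

(c) $S^2\C^3\oplus S^2(\C^3)^*$. The covariant $(AB)^2$ takes values of level
$\ge6$ in $\lie{gl}_3$, so it vanishes on $\NN$. The nonconstant invariants of
bidegree at most $(2,2)$ have bidegree $(1,1)$ or $(2,2)$. So $(AB)^2$ would always
be a linear combination of $AB$ and the identity, which is false.

(d) $S^2\C^3\oplus2(\C^3)^*$. The quartic covariant
$A\xi\wedge A\eta=\adj(A)(\xi\wedge\eta)$ vanishes on $\NN$, by the computation in
(b). It would be a sum of products of cubic invariants and linear covariants, and
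so would always lie in the span of $\xi$ and $\eta$. This is false for $A=1$,
$\xi=e_1^*$, $\eta=e_2^*$.
\end{proof}

\end{document}
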